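\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\im}{Im}

\title{A short proof of increasing stability in the two dimensional
inverse source problem with many frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

We give a short proof of the increasing stability estimate of Entekhabi and
Isakov for the inverse source problem for the Helmholtz equation in the plane.
The energy flux through the boundary determines the norm of the Fourier
transform of the source on a disk, and the three lines theorem carries a bound
for this norm to a larger disk. The wave equation, observability, harmonic
measure and estimates of Hankel functions are not needed. The argument also
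gives a smaller remainder and an explicit constant, which involves the domain
only through its diameter.

\section{Introduction}

A source for the Helmholtz equation is not determined by boundary data at one
wave number. Data at all wave numbers in $(0,K)$ do determine it, and the
stability improves as $K$ grows. Estimates of this kind were found by Bao, Lin
and Triki \cite{BLT} and, for general domains in $\mathbb R^3$, by Cheng,
Isakov and Lu \cite{CIL}. Entekhabi and Isakov \cite{EI} treated general plane
domains. Their proof passes to the wave equation. It relies on time decay of
plane-domain wave fields, bounds for Hankel functions of complex argument,
decay of the radiated field for large wave numbers, a harmonic measure estimate
from \cite{CIL}, and boundary regularity and observability theorems for
hyperbolic problems.

A shorter route is to test the equation against plane waves and to apply
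Plancherel's theorem. Li and Yuan \cite{LY} did so for a ball, and Si \cite{S}
did so in every dimension, continuing analytically the norm of the Fourier
transform of the source on a ball. Both papers still use the harmonic measure
estimate of \cite{CIL}. Moreover, their pointwise bound on the Fourier transform
costs, in the plane, an extra weight $k$ in the norm of the data. In the
notation below it leads to $K\epsilon^2$ in place of $\epsilon^2$, so it does
not give the theorem of \cite{EI}.

We keep the splitting into low and high frequencies used in \cite{S} and
replace its two main steps. First, we use the identity for the radiated power
in place of the pointwise bound, which removes the extra weight. This identity
is classical; see \cite[Section 1.6]{D}. Second, we carry out the continuation
by the substitution $z=K\cos w$ and one application of Hadamard's three lines
theorem. This too is a classical device (compare \cite{T}). For Fourier
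transforms of compactly supported functions the same substitution was used by
Isaev and Novikov \cite{IN} to estimate truncated Chebyshev series, and our
cut-off radius is, up to constants, their choice $\tau=1/2$. What is new here is
the observation that these two facts suffice for the whole theorem. No result of
the papers just discussed is used in the proof.

Section 2 bounds the low frequency part of the source by the data. Section 3
continues this bound to higher frequencies, and Section 4 completes the proof.

Let $\Omega\subset\mathbb R^2$ be a bounded domain of diameter $d$ with
$\partial\Omega\in C^2$ and outer unit normal $\nu$. Let $f_0,f_1$ be real
valued functions with compact supports in $\Omega$, extended by zero. For $k>0$
let $u(x,k)$ solve
\begin{equation}\label{PDE}
(\Delta+k^2)u=-f_1-ikf_0\quad\text{in }\mathbb R^2,\qquad
\lim_{r=|x|\to\infty}r^{1/2}(\partial_ru-iku)=0 .
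\end{equation}
We write $\|v\|_{(l)}^2=\sum_{|\alpha|\le l}\|\partial^\alpha v\|_{L^2}^2$ and,
as in \cite{EI}, measure the Cauchy data by
\begin{equation}\label{epsilon}
\epsilon^2=\int_0^K\Big(k^2\|u(\cdot,k)\|_{(0)}^2(\partial\Omega)
+\|\nabla u(\cdot,k)\|_{(0)}^2(\partial\Omega)\Big)dk,\qquad E=-\ln\epsilon .
\end{equation}

\begin{theorem}\label{main}
Let $m\ge1$ be an integer and let
$\|f_0\|_{(m+1)}^2(\Omega)+\|f_1\|_{(m)}^2(\Omega)\le M$, where $1\le M$.
Let $1<K$ and $0<\epsilon<1$. Then there is a constant $C=C(d,m)$ such that
\begin{equation}\label{strong}
\|f_1\|_{(0)}^2(\Omega)+\|f_0\|_{(1)}^2(\Omega)
\le C\Big(\epsilon^2+\frac{M}{(K^2+KE)^m}\Big).
\end{equation}
In particular,
\begin{equation}\label{EI}
\|f_1\|_{(0)}^2(\Omega)+\|f_0\|_{(1)}^2(\Omega)
\le 2C\Big(\epsilon^2+\frac{M^2}{1+K^{2/3}E^{1/4}}\Big).
\end{equation}
\end{theorem}

For $m=3$, the bound \eqref{EI} is the main result, Theorem 1.1, of \cite{EI}.
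There the constant may also depend on the shape of $\Omega$ and on the distance
$\delta$ from the supports to $\partial\Omega$.

We recall two standard formulas. With $F=f_1+ikf_0$, the solution of
\eqref{PDE} belongs to $H^2(\Omega)$ and is given by
\begin{equation}\label{uH}
u(x,k)=\frac i4\int_\Omega H_0^{(1)}(k|x-y|)F(y)\,dy,\qquad
H_0^{(1)}=J_0+iY_0,
\end{equation}
where $J_0,Y_0$ are real on $(0,\infty)$; see \cite{CK}. Bessel's integral
\cite[Section 2.2]{W} can be written as
\begin{equation}\label{J0}
J_0(k|x|)=\frac1{2\pi}\int_{|\theta|=1}e^{ik\theta\cdot x}\,d\theta .
\end{equation}

In what follows the hypotheses of Theorem \ref{main} are in force, and
$\hat v(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}v(x)\,dx$ is the unitary Fourier
transform. We put
\[
g=(f_1,\partial_1f_0,\partial_2f_0),\qquad
I(k)=\int_{|\xi|<k}|\hat g(\xi)|^2d\xi\quad(k\ge0).
\]
Thus $|\hat g|^2=|\hat f_1|^2+|\xi|^2|\hat f_0|^2$, and the $L^2$ norm of $g$
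satisfies $\|g\|^2\le M$.

\section{Identification of the source at low frequencies}

In this section we express $I(K)$ through the energy flux across
$\partial\Omega$.

\begin{lemma}\label{flux}
We have
\begin{equation}\label{low}
I(K)=\frac2\pi\int_0^Kk\,\im\int_{\partial\Omega}\bar u\,\partial_\nu u\,
d\Gamma\,dk\le\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k>0$. By Green's formula and \eqref{PDE},
\[
\im\int_{\partial\Omega}\bar u\,\partial_\nu u\,d\Gamma
=\im\int_\Omega\big(|\nabla u|^2-k^2|u|^2-\bar uF\big)dx
=\im\int_\Omega u\bar F\,dx .
\]
Insert \eqref{uH}. The resulting double integral converges absolutely, since
the kernel has only a logarithmic singularity. The kernel is symmetric in $x$
and $y$, so $\overline{F(x)}F(y)$ may be replaced by its symmetric part. This
part is the real function $f_1(x)f_1(y)+k^2f_0(x)f_0(y)$. As
$\im(iH_0^{(1)})=J_0$, we obtain from \eqref{J0}
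\begin{align*}
\im\int_{\partial\Omega}\bar u\,\partial_\nu u\,d\Gamma
&=\frac14\int_\Omega\int_\Omega J_0(k|x-y|)
\big(f_1(x)f_1(y)+k^2f_0(x)f_0(y)\big)dx\,dy\\
&=\frac\pi2\int_{|\theta|=1}|\hat g(k\theta)|^2d\theta .
\end{align*}
Multiplying by $2k/\pi$ and integrating over $(0,K)$ gives the equality in
\eqref{low}. The inequality follows from
$2k|u||\partial_\nu u|\le k^2|u|^2+|\nabla u|^2$.
\end{proof}

\section{Stability of the continuation to higher frequencies}

We now bound $I(R)$ for $R>K$. The first step is a crude growth estimate.

\begin{lemma}\label{growth}
$I$ extends to an even entire function, and $|I(z)|\le Me^{2d|z|}$ for all
$z\in\mathbb C$.
\end{lemma}

\begin{proof}
For $z>0$ the substitution $\xi=z\eta$ gives
\[
I(z)=\frac{z^2}{4\pi^2}\int_{|\eta|<1}\int_\Omega\int_\Omega
e^{iz\eta\cdot(x-y)}g(x)\cdot g(y)\,dx\,dy\,d\eta .
\]
The right side is entire in $z$, and it is even (replace $\eta$ by $-\eta$).
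Since $|x-y|\le d$ and
$\big(\int_\Omega|g|\big)^2\le|\Omega|\,\|g\|^2\le\pi d^2M$, its modulus is at
most $\frac14d^2|z|^2e^{d|z|}M\le Me^{2d|z|}$.
\end{proof}

We use the three lines theorem \cite[Theorem 12.8]{R} in the following form.
Let $\Phi$ be entire and bounded in the strip $0\le\im w\le2s$. If $|\Phi|\le A$
on the lower edge and $|\Phi|\le B$ on the upper edge, then
$|\Phi(is)|\le\sqrt{AB}$.

\begin{lemma}\label{continuation}
If $R>K$, then $I(R)\le\sqrt M\,\epsilon\,e^{2dR^2/K}$.
\end{lemma}

\begin{proof}
Write $R=K\cosh s$ with $s>0$ and let $\Phi(w)=I(K\cos w)$, so that
$\Phi(is)=I(R)$. The function $I$ is even, and it is nonnegative and
nondecreasing on $[0,K]$. Hence $|\Phi(w)|\le I(K)\le\epsilon^2$ for real $w$,
by Lemma \ref{flux}. In the whole strip $0\le\im w\le2s$ we have
\[
|K\cos w|\le K\cosh2s\le2K\cosh^2s=2R^2/K,
\]
so $|\Phi(w)|\le Me^{4dR^2/K}$ there, by Lemma \ref{growth}. The three lines
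theorem gives the claim.
\end{proof}

\section{Increasing stability for the source}

It remains to choose $R$ and to add the frequencies $|\xi|>R$.

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
R=\max\Big\{K,\sqrt{KE/(4d)}\Big\},\qquad\text{so that}\qquad
K^2+KE\le(1+4d)R^2 .
\]
If $R=K$, then $I(R)\le\epsilon^2$ by Lemma \ref{flux}. If $R>K$, then
$E=4dR^2/K>4dR$, and Lemma \ref{continuation} with $\epsilon=e^{-E}$ gives
\[
I(R)\le\sqrt M\,e^{-E/2}\le Me^{-2dR}\le\frac{(2m)!\,M}{(2dR)^{2m}} .
\]
In both cases the a priori bound and Plancherel's theorem give
\[
\int_{|\xi|>R}|\hat g|^2d\xi
\le R^{-2m}\int_{\mathbb R^2}\big(|\xi|^{2m}|\hat f_1|^2
+|\xi|^{2m+2}|\hat f_0|^2\big)d\xi\le2^mMR^{-2m}.
\]
Adding the two parts, we obtain
\[
\|g\|^2=I(R)+\int_{|\xi|>R}|\hat g|^2d\xi
\le\epsilon^2+\Big(2^m+\frac{(2m)!}{(2d)^{2m}}\Big)\frac M{R^{2m}} .
\]
Since $f_0$ is supported in a strip of width $d$, the Poincar\'e inequality
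$\|f_0\|_{(0)}\le d\,\|\nabla f_0\|_{(0)}$ shows that the left side of
\eqref{strong} is at most $(1+d^2)\|g\|^2$. This proves \eqref{strong} with
\begin{equation}\label{C}
C=(1+d^2)(1+4d)^m\Big(2^m+\frac{(2m)!}{(2d)^{2m}}\Big).
\end{equation}

Finally, $K>1$ implies $1\le K^2+KE$ and
$K^{2/3}E^{1/4}\le K(1+E)\le K^2+KE$. Therefore
$1+K^{2/3}E^{1/4}\le2(K^2+KE)^m$, and \eqref{EI} follows from \eqref{strong}
because $M\le M^2$.
\end{proof}

\noindent{\bf Remark 4.1.} The three lemmas also hold when $\epsilon=0$. In
that case $I(R)=0$ for all $R$, and so $f_0=f_1=0$.

\section{Conclusion}

The concluding section of \cite{EI} asks for explicit constants for simple
domains. Formula \eqref{C} provides one for every domain. The case $m=1$ of
Theorem \ref{main} shows in addition that \eqref{EI} needs only $f_0\in H^2$
and $f_1\in H^1$, two derivatives fewer than assumed in \cite{EI}.

We chose the middle line of the strip for brevity, and we do not claim that the
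power of $E$ in \eqref{strong} is optimal. Longer arguments based on polynomial
approximation reach larger radii $R$ in related problems \cite{IN,QXZZ}. The
flux identity needs data on all of $\partial\Omega$, so the uniqueness theorem
for partial data in \cite[Section 2]{EI} is a separate matter. It would be
interesting to find an equally short proof for variable coefficients.

\end{document}
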